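# Phase-space localization and exact fractal dimensions in long-range models with correlated disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonance counting gives heuristic lower bounds on the fractal dimensions of models with correlated disorder. In the self-dual chain whose hopping decays with exponents $a$ in real space and $a'$ in momentum space, ergodic states have been predicted for all $a,a'>1$. We prove that the whole square $1<a,a'<3/2$ is instead non-ergodic in both spaces. Almost every eigenstate is confined to one Planck cell of phase space, up to factors $N^{o(1)}$. Its fractal dimension is exactly $D_2=(a'-1/2)/(a+a'-1)$ in real space and $1-D_2$ in momentum space. The confining barriers are built jointly by the rough potential and the rough dispersion. We also prove lower bounds on $D_2$ and $D_\infty$ for every eigenstate, and show that the new phase ends with a jump at $a=3/2$ and at $a'=3/2$.

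*Introduction –* Non-ergodic extended states occupy $N^D$ out of $N$ sites, with $0<D<1$, and so lie between localization and ergodicity [1]. Their best-known setting is the Rosenzweig–Porter model [2]. Rigorous results exist for that model [3,4] and for power-law banded matrices [5], where there are of order $N^2$ independent hopping elements.

Correlations change the picture and remove most of this independence. They produce the self-duality of the Aubry–André chain [6], and they modify localization for translation-invariant long-range hopping [7,8]. Power-law correlated potentials have been studied with nearest-neighbor hopping [9–11] and, numerically, with deterministic power-law hopping [12].

The closest work is that of Roy, Basu and Khaymovich [13]. They introduced a self-dual model with a power-law correlated potential and random translation-invariant hopping, and estimated its phase diagram by resonance counting. They classified the quadrant $a,a'>1$ as ergodic in both spaces, while noting strong finite-size effects there.

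In this Letter, we count resonances between regions of phase space instead of between sites. This reveals a fractal phase inside that quadrant and gives its dimensions exactly. All theorems are proved in the Appendices.

*Resonance counting in real space –* The model of Ref. [13], on a ring with an odd number $N$ of sites, is

$$H=f(X)+g(K),\qquad f(x)=\sum_{0<|p|<N/2}\frac{\bar j_p\,e^{2\pi ipx}}{|p|^{a'}},\qquad g(k)=\sum_{0<|R|<N/2}\frac{j_R\,e^{-2\pi iRk}}{|R|^{a}}. \tag{1}$$

The operator $X$ equals $n/N$ on site $n$, and $K$ equals $k$ on the plane wave $e^{2\pi ikn}$. Both take values in $N^{-1}\mathbb Z$ modulo 1, and $|x|$ denotes distance on this circle. Thus the on-site energies are $f(n/N)$ and the hopping amplitudes are $j_R/|R|^a$.

We take $j_R$ and $\bar j_p$ with positive indices to be independent standard complex Gaussians, with $j_{-R}=j_R^*$ and $\bar j_{-p}=\bar j_p^*$. The Fourier transform exchanges $a$ and $a'$. The fractal dimensions of a normalized state are defined by

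$$I_q=\sum_n|\psi(n)|^{2q}=N^{(1-q)D_q},$$

with $q=1,\infty$ understood as limits. We write $\tilde D_q$ for their momentum-space counterparts.

Following Levitov [14], Ref. [13] compares the hopping $R^{-a}$ with the spacing of the on-site energies within distance $R$. For $a'>1$ the series for $f$ converges absolutely, and the potential was argued there to have no localizing effect. This reasoning leaves out the fact that, for $a,a'<3/2$, both $f$ and $g$ become nowhere differentiable as $N\to\infty$.

*Resonance counting in phase space –* We first describe the mechanism heuristically. Put

$$\alpha=a-\tfrac12,\qquad \beta=a'-\tfrac12,\qquad \kappa=\min(a,a')-1,\qquad D=\frac{\beta}{\alpha+\beta}=\frac{a'-1/2}{a+a'-1}. \tag{2}$$

On small scales, $f$ and $g$ look like fractional Brownian motions with Hurst exponents $\beta$ and $\alpha$. They vary by the same energy $e$ across a phase-space box of size $L\times M$ when $L^\beta=M^\alpha=e$. Such a box holds about $\lambda=NLM$ states, and

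$$L=\lambda^{1-D}\ell_x,\qquad M=\lambda^{D}\ell_k,\qquad e=\lambda^{\alpha D}e_*,\qquad \ell_x=N^{D-1},\quad \ell_k=N^{-D},\quad e_*=N^{-\alpha D}. \tag{3}$$

The Planck cell, $\lambda=1$, is $N^D$ sites wide.

At each scale there is a positive probability that $f$ and $g$ are both high at the edges of the box and not too low inside it. The box is then surrounded by a classically forbidden frame. By self-similarity, a typical point of phase space has such barriers on many scales.

The power-law hopping jumps over a barrier with total amplitude $(NL)^{-\alpha}=e\lambda^{-\alpha}$ in position and $(NM)^{-\beta}=e\lambda^{-\beta}$ in momentum. The larger of the two is $e\lambda^{-1/2-\kappa}$. Spread over $\lambda$ outside states, it gives matrix elements $e\lambda^{-1-\kappa}$, while the level spacing is $e/\lambda$. The number of resonances across the barrier is therefore

$$N_{\rm res}\sim\lambda^{-\kappa}. \tag{4}$$

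It decays with the scale when $a,a'>1$, however chaotic the motion inside the box may be.

*Fractal phase –* Our main result makes Eq. (4) rigorous.

**Theorem 1.** *Let $1<a,a'<3/2$ and $\epsilon>0$. With probability tending to one as $N\to\infty$, all but $o(N)$ eigenstates $\psi$ have a center $(x_0,k_0)$ such that, for every $\lambda\ge1$,*

$$\big\|\mathbf 1_{|X-x_0|>\lambda^{1-D}\ell_x}\,\psi\big\|+\big\|\mathbf 1_{|K-k_0|>\lambda^{D}\ell_k}\,\psi\big\|\le N^{\epsilon}\lambda^{-\kappa}. \tag{5}$$

The proof also shows that a Gaussian wave packet of size $\ell_x\times\ell_k$ keeps weight $1-o(1)$ in the box with $\lambda=N^\epsilon$ at all times, with probability tending to one.

Theorem 1 bounds the fractal dimensions from above. The next theorem bounds them from below, in a larger range and with no exceptional states.

**Theorem 2.** *Let $1/2<a,a'<3/2$ and $\mu=\min(1,2a-1)$. With probability $1-O(N^{-2})$, every eigenstate obeys*

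$$I_2\le(\ln N)^C N^{-\mu D},\qquad \max_n|\psi(n)|^2\le(\ln N)^C N^{-\alpha D}. \tag{6}$$

For $a,a'>1$ the two bounds meet.

**Corollary.** *Let $1<a,a'<3/2$ and $q_-=(1-D)/(1-D+2\kappa)<1$. For a uniformly chosen eigenstate and $q_-\le q\le2$, in probability,*

$$D_q\longrightarrow\frac{a'-1/2}{a+a'-1}. \tag{7}$$

*If $2\kappa\ge D$, this holds for all $q_-\le q\le\infty$. By duality, $\tilde D_q\to1-D$ for $q\in[1,2]$.*

Since $0\le D_q\le1$, the bulk-averaged $D_2$ used in Ref. [13] has the same limit. That limit lies between $1/3$ and $2/3$, in place of the predicted value 1. On the self-dual line $a=a'$ it equals $1/2$. The states saturate the entropic uncertainty bound $D_1+\tilde D_1\ge1$ [15] as $N\to\infty$.

*Phase boundaries –* For $a>3/2$ the dispersion has a group velocity, and the confinement is lost.

**Proposition.** *Let $a>3/2$, $1/2<a'<3/2$, $0<\epsilon<\beta$ and $\delta_N\to0$. With probability tending to one, only $o(N)$ eigenstates have weight at least $1-\delta_N$ in an interval of $N^{\beta-\epsilon}$ sites.*

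For $1<a'<3/2$, the exponent of the localization length tends to $\beta/(1+\beta)$ as $a\uparrow3/2$, and is at least $\beta$ beyond that point. It therefore jumps at $a=3/2$. By duality, the momentum-space exponent jumps at $a'=3/2$.

*Conclusions and outlook –* The square $1<a,a'<3/2$ is a fractal phase with the exact dimension (7). It arises from the joint roughness of the potential and the dispersion. Multiplying either of them by a fixed nonzero constant changes only the constants in the proofs.

Several questions remain open. We do not know whether the edges $a=1$ and $a'=1$ are sharp, and we neither prove nor refute the bulk estimates of Ref. [13] for $\min(a,a')<1$. For $2\kappa<D$ we obtain only $\alpha D\le D_\infty\le D$. We also give no rate of convergence. At $a=a'$ and $N=2^{14}$, the largest size in Ref. [13], the ring is only $2^7$ Planck cells long. This leaves few scales on which barriers can form, which may explain the finite-size effects reported there.

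## Appendix A: Gaussian estimates and level spacings

We put $\Lambda=\ln N$ and write $A\lesssim B$ for $A\le C\Lambda^CB$. Constants do not depend on $N$, and $\mathbb E$ is the disorder average. Functions are restricted to the lattice unless stated otherwise. Here $0<\alpha,\beta<1$. Each statement about $(f,X,\beta)$ has a dual about $(g,K,\alpha)$, which we use freely.

*Gaussian directions.* Add independent standard real Gaussian constants to $f$ and $g$. This leaves the eigenstates unchanged. The density of $f$ on $\mathbb R^N$ is then proportional to $e^{-\mathcal Q(f)/2}$, where

$$\mathcal Q(u)=\sum_{|p|<N/2}\max(1,|p|)^{2a'}|\hat u_p|^2,\qquad \hat u_p=\frac1N\sum_xu(x)e^{-2\pi ipx}.$$

For any real $u\ne0$ we can therefore write $f=f^\perp+tu$, where $t$ is Gaussian with variance $1/\mathcal Q(u)$ and is independent of $f^\perp$.

*Hölder bounds.* For real $x,y$,

$$\mathbb E\,|f(x)-f(y)|^2=\sum_{0<|p|<N/2}\frac{4\sin^2\pi p(x-y)}{|p|^{1+2\beta}}\le C|x-y|^{2\beta}. \tag{A1}$$

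By a union bound, the event $\Omega$ that

$$|f(x)-f(y)|\le\Lambda|x-y|^\beta,\qquad |g(k)-g(k')|\le\Lambda|k-k'|^\alpha \tag{A2}$$

at all lattice points has probability $1-O(N^{-10})$.

*Cutoffs.* For $1/N\le L\le1/4$, let $h_L(x)=\min\{1,(|x|/L-1)_+\}$ and $\chi_L=1-h_L$. The function $\chi_L$ is a trapezoid, so its Fourier coefficients are at most $CL\min\{1,(Lp)^{-2}\}$. Summing over $p$, and using $a'<3/2$, gives

$$\mathcal Q(h_L)+\mathcal Q(\chi_L)\le CL^{-2\beta}. \tag{A3}$$

The operator $e^{2\pi ipX}$ shifts $K$ by $p/N$. If $\varphi$ is $\alpha$-Hölder with constant $A$, the same Fourier bound gives

$$\|[\varphi(K),h_L(X)]\|\le\sum_p|(\hat\chi_L)_p|\,A\,|p/N|^\alpha\le CA(NL)^{-\alpha}. \tag{A4}$$

*Level spacings.* We use Minami's estimate in the form valid for complex hopping [16]. Take any fixed Hermitian $N\times N$ matrix, and add independent diagonal entries with density at most $\rho$. Then an interval $I$ contains two or more eigenvalues with probability at most $C(\rho N|I|)^2$.

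The covariance matrix of $f$ is at least $N^{1-2a'}\ge N^{-2}$. So $f$ contains an independent white-noise part, for which $\rho\le N$. Cover $[-N,N]$ by $O(N^7)$ overlapping intervals of length $2N^{-6}$. It follows that the event $\mathcal S$ that all level spacings exceed $N^{-6}$ has probability $1-O(1/N)$.

## Appendix B: Barriers around a typical point

In Appendices B–D we subtract $f(0)$ and $g(0)$, so that both functions vanish at the origin. For an energy $e$, let $L$ and $M$ be $e^{1/\beta}$ and $e^{1/\alpha}$, rounded up to multiples of $1/N$. Call $e$ a *barrier* if

$$f\ge-e\ \text{ for }|x|\le2L,\qquad f\ge4e\ \text{ for }L\le|x|\le2L, \tag{B1}$$

and the same holds for $g$ with $M$ in place of $L$. The following lemma is an analogue of Kendall's observation that typical contours of Brownian surfaces are trivial [17].

**Lemma 1.** *Fix $0<s<1$ and put $\bar e=N^{s\alpha D}e_*$. The probability that none of $\bar e,2\bar e,\dots,2^J\bar e$ is a barrier has $\limsup_{N}$ at most $p_J$, where $p_J\to0$ as $J\to\infty$.*

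*Proof.* We have $\bar e^{1/\beta}\to0$ and $N\bar e^{1/\beta}\to\infty$. For the process $y\mapsto f(\bar e^{1/\beta}y)/\bar e$, the sum in (A1) is a Riemann sum that converges to $c|y-y'|^{2\beta}$. The inequality in (A1) gives tightness. Hence this process converges in law, locally uniformly, to a multiple $B$ of fractional Brownian motion. Likewise $g$ gives an independent process $B'$ with exponent $\alpha$.

Let $\mathcal A_0$ be the event that both $B$ and $B'$ exceed $-1$ for $|y|\le3$ and exceed $4$ for $1\le|y|\le3$. This event is open. It has positive probability, because fractional Brownian motion has full support among continuous paths vanishing at 0.

The dilation $(B,B')\mapsto\big(\tfrac12B(2^{1/\beta}\,\cdot),\tfrac12B'(2^{1/\alpha}\,\cdot)\big)$ preserves the law. The covariance of $B(y)$ with $2^{-j}B(2^{j/\beta}y')$ is $O(2^{-j}+2^{-j(1-\beta)/\beta})$, and similarly for $B'$. The dilation is therefore mixing.

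Let $\mathcal A_j$ be the preimage of $\mathcal A_0$ under $j$ dilations. By ergodicity, $p_J=1-\mathbb P(\bigcup_{j\le J}\mathcal A_j)\to0$. If the rescaled pair lies in $\mathcal A_j$ and $N$ is large, then $2^j\bar e$ is a barrier. The portmanteau theorem for open sets finishes the proof. ∎

## Appendix C: Spectral averaging and counting of states

The first lemma is an $L^1$ variant of the Hilbert–Schmidt averaging bound of Ref. [18].

**Lemma 2.** *Let $H_0$ be Hermitian, $0\le W\le2$ and $\operatorname{Im}z=\eta>0$. For any matrix $A$, vector $w$ and interval $I$,*

$$\int_I\big\|AW^{1/2}(H_0+tW-z)^{-1}W^{1/2}w\big\|\,dt\le C\ln(2+|I|/\eta)\,\|A\|_{\rm HS}\|w\|.$$

*Proof.* Put $T=H_0-z+i\eta W/4$, so that $\operatorname{Im}T\le-\eta/2$. Define $F(\zeta)=W^{1/2}(T-\zeta W)^{-1}W^{1/2}$. For $\operatorname{Im}\zeta\ge0$ it is analytic, and its imaginary part is strictly positive on the range of $W$. On that range, $F(\zeta)=(F(0)^{-1}-\zeta)^{-1}$. Hence, for $\operatorname{Im}\zeta>0$,

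$$F(\zeta)=\int\frac{\sigma(u)\,du}{u-\zeta},\qquad \sigma=\frac{\operatorname{Im}F}{\pi}\ge0,\qquad\int\sigma(u)\,du\le1.$$

We have $\|A\sigma w\|\le\|A\sigma^{1/2}\|_{\rm HS}\|\sigma^{1/2}w\|$. By Cauchy–Schwarz, $\int\|A\sigma(u)w\|\,du\le\|A\|_{\rm HS}\|w\|$.

The integrand in the lemma is $\|AF(-t+i\eta/4)w\|$. The claim follows from $\int_Idt/|u+t-i\eta/4|\le C\ln(2+|I|/\eta)$. ∎

**Lemma 3.** *Let $W=h_{2L}(X)+h_{2M}(K)$ with $L,M\ge1/N$, and let $0\le W'\le2$. There is an orthogonal projection $\Pi$ of rank at most $CNLM$, depending only on $W$ and $W'$, such that for all $\phi$*

$$\|W'^{1/2}\phi\|\le\|\Pi W'^{1/2}\phi\|+6\|W^{1/2}\phi\|.$$

*Proof.* Let $S=\mathbf 1_{W\le1/16}$, $P=\mathbf 1_{|X|\le4L}$ and $Q=\mathbf 1_{|K|\le4M}$. Since $W\ge1-P$ and $W\ge1-Q$, every unit vector $\phi$ in the range of $S$ has $\|PQ\phi\|\ge1/2$. Therefore

$$\operatorname{rank}S\le4\|PQ\|_{\rm HS}^2=\frac{4\operatorname{rank}P\,\operatorname{rank}Q}{N}\le CNLM.$$

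Let $\Pi$ project onto the range of $W'^{1/2}S$. Then

$$\|(1-\Pi)W'^{1/2}\phi\|\le\sqrt2\,\|(1-S)\phi\|\le4\sqrt2\,\|W^{1/2}\phi\|.\qquad∎$$

## Appendix D: Proof of Theorem 1

Proving localization from a sequence of high barriers goes back to work on one-dimensional Schrödinger operators [19]. Our barriers enclose regions of phase space and leak as a power law, so the number of states on each side must be tracked.

*Scales.* Take $s=\epsilon/2$, which we may assume small. Choose an integer $m$ with $\delta=(1-s)/m<\kappa s$, and put $s_l=s+l\delta$. Fix $J$ and integers $0\le j_l\le J$. For $0\le l<m$, let $e_l=2^{j_l}N^{s_l\alpha D}e_*$, with lengths $L_l,M_l$ as in Appendix B.

Then $\lambda_l=NL_lM_l$ is of order $N^{s_l}$. We set $\lambda_m=N$ and

$$\nu_l=\lambda_l^{-1/2-\kappa},\qquad \tau_l=\lambda_{l+1}^{1/2}\,\nu_l\le CN^{\delta/2-\kappa s_l}\le CN^{-\kappa s/2}.$$

Constants may depend on $s$, $m$ and $J$. Define $W_l=h_{2L_l}(X)+h_{2M_l}(K)$, together with $W_{-1}=1$ and $W_m=0$.

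Let $\mathcal B_l$ be the event that $e_l$ is a barrier and that (A2) holds for points with $|x|\le2L_l$ and $|k|\le2M_l$. It depends only on $f$ and $g$ at those points. Put $\mathcal B_m=\Omega$ and $\mathcal G_r=\mathcal B_0\cap\dots\cap\mathcal B_r$.

Let $v$ be the normalized periodized Gaussian of width $\ell_x$ centered at the origin. By Poisson summation, its Fourier transform is a periodized Gaussian of width $\ell_k$. Its tails beyond $L_0$ and $M_0$ are smaller than any power of $N$. Throughout, $z=E+i\eta$ with $|E|\le e_0$ and $\eta=N^{-9}$.

*Step 1: Closed boxes.* Set $f_l=f$ for $|x|\le2L_l$, and elsewhere

$$f_l(x)=\min_\pm\big\{f(\pm2L_l)+\Lambda|x\mp2L_l|^\beta\big\}.$$

Define $g_l$ in the same way. Put $H_l=f_l(X)+g_l(K)$, $H_m=H$ and $\phi_l=(H_l-z)^{-1}v$.

On $\mathcal B_l$, the function $f_l$ is $\beta$-Hölder with constant $2\Lambda$, and

$$f_l\ge-e_l\ \text{ everywhere},\qquad f_l(x)\ge4e_l+(|x|-2L_l)_+^\beta\ \text{ for }|x|\ge L_l.$$

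The same holds for $g_l$. So for $L_l\le\rho\le1/4$ we have $H_l-E\ge c\rho^\beta$ on vectors supported in $|x|\ge\rho$. Apply this to $h_\rho(X)\phi_l$, which satisfies

$$(H_l-z)h_\rho(X)\phi_l=h_\rho(X)v+[g_l(K),h_\rho(X)]\phi_l.$$

The first term on the right is negligible, because $\|\phi_l\|\ge\|H_l-z\|^{-1}\ge c/\Lambda$. With (A4) we get

$$\rho^\beta\|h_\rho(X)\phi_l\|\lesssim(N\rho)^{-\alpha}\|\phi_l\|.$$

Sum over $\rho=L_l,2L_l,4L_l,\dots$ and add the dual bound. Since $(NL_l)^{-\alpha}+(NM_l)^{-\beta}\le Ce_l\nu_l$, we obtain on $\mathcal B_l$

$$\big\||X|^\beta\mathbf 1_{|X|>2L_l}\phi_l\big\|+\big\||K|^\alpha\mathbf 1_{|K|>2M_l}\phi_l\big\|\lesssim e_l\nu_l\|\phi_l\|. \tag{D1}$$

In particular,

$$\|W_l^{1/2}\phi_l\|\lesssim\nu_l\|\phi_l\|. \tag{D2}$$

Now let $l<r\le m$ and work on $\mathcal G_r$. The functions $f_r$ and $f_l$ agree for $|x|\le2L_l$, and both are Hölder. Using $\beta\ge1/2$,

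$$|f_r(x)-f_l(x)|\le4\Lambda(|x|-2L_l)_+^\beta\le4\Lambda|x|^\beta\,h_{2L_l}(x)^{1/2}.$$

Because $h_{2L_l}(X)\le W_l$, its square root equals $W_l^{1/2}$ times a contraction. The dual statements also hold. Hence (D1) gives

$$(H_r-H_l)\phi_l=W_l^{1/2}w,\qquad\|w\|\lesssim e_l\nu_l\|\phi_l\|. \tag{D3}$$

*Step 2: Averaging outside one box.* Fix $0\le l<r\le m$ and decompose

$$(f,g)=(f^\perp,g^\perp)+t\,(h_{2L_l},h_{2M_l}).$$

By (A3) and its dual, the independent Gaussian $t$ has density at most $C/e_l$. Condition on $(f^\perp,g^\perp)$.

Neither $\mathcal G_l$ nor $\phi_l$ depends on $t$. On the other hand, $H_r(t)=H_r(0)+tW_l$ exactly. Indeed, $h_{2L_l}=1$ at $\pm2L_r$ and beyond, so $f_r$ shifts by $t\,h_{2L_l}$, and likewise for $g_r$.

On $\mathcal G_r$ we have $|f(4L_l)|\le C\Lambda e_l$. The values of $t$ for which $\mathcal G_r$ holds therefore lie in an interval of length $C\Lambda e_l$. If there are any, pick one and call it $t_0$. Let $w_0$ be the vector in (D3) at $t=t_0$. The resolvent identity reads

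$$\phi_r(t)=\phi_l-(H_r(t)-z)^{-1}W_l^{1/2}\big[w_0+(t-t_0)W_l^{1/2}\phi_l\big].$$

The vectors $w_0$ and $W_l^{1/2}\phi_l$ do not depend on $t$. By (D2) and (D3), both terms in the bracket have norm $\lesssim e_l\nu_l\|\phi_l\|$.

For $-1\le l<m-1$, let $\Pi_l$ be given by Lemma 3 with $W'=W_l$ and $W=W_{l+1}$. Let $\Pi_{m-1}=1$. These projections are deterministic, and $\|\Pi_l\|_{\rm HS}\le C\lambda_{l+1}^{1/2}$.

Apply Lemma 2 with $A=\Pi_l$ to each of the two vectors, and use (D2) for the term $\phi_l$. Averaging over the remaining variables gives

$$\mathbb E\,\mathbf 1_{\mathcal G_r}\|\Pi_lW_l^{1/2}\phi_r\|\lesssim\tau_l\;\mathbb E\,\mathbf 1_{\mathcal G_l}\|\phi_l\|. \tag{D4}$$

This is the rigorous form of Eq. (4).

*Step 3: Induction over scales.* Define the finite quantities

$$Y_r=\mathbb E\,\mathbf 1_{\mathcal G_r}\int_{-e_0}^{e_0}\|\phi_r\|\,dE.$$

Iterating Lemma 3 gives, for $-1\le l<r\le m$,

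$$\|W_l^{1/2}\phi_r\|\le C\sum_{i=l}^{r-1}\|\Pi_iW_i^{1/2}\phi_r\|+C\|W_r^{1/2}\phi_r\|. \tag{D5}$$

Take $l=-1$. Lemma 2 with $W=1$ and $t=-E$ bounds the energy integral of the term $i=-1$ by $C\Lambda\lambda_0^{1/2}$. The other terms are bounded by (D4) and (D2). Thus

$$Y_r\lesssim\lambda_0^{1/2}+\sum_{i=0}^{r-1}\tau_iY_i+\nu_rY_r,$$

where the last term is absent for $r=m$.

All $\tau_i$ and $\nu_r$ are bounded by a negative power of $N$, and $m$ is fixed. By induction, $Y_r\lesssim\lambda_0^{1/2}$ for every $r$. Using (D4) and (D5) once more, with $r=m$ and $0\le l<m$,

$$\mathbb E\,\mathbf 1_{\mathcal G_m}\int_{-e_0}^{e_0}\|W_l^{1/2}(H-z)^{-1}v\|\,dE\lesssim N^{(s+\delta)/2-\kappa s_l}. \tag{D6}$$

*Step 4: Eigenstates.* Let $(E_i,\psi_i)$ be the eigenpairs of $H$. On $\mathcal S$, for $|E-E_i|\le\eta$,

$$(H-z)^{-1}v=\frac{\psi_i\,\langle\psi_i|v\rangle}{E_i-z}+O(N^6).$$

These energy windows are disjoint, and the errors integrate to $O(N^{-2})$ in total. So (D6) implies

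$$\mathbb E\,\mathbf 1_{\mathcal G_m\cap\mathcal S}\sum_{|E_i|\le e_0/2}|\langle\psi_i|v\rangle|\;\|W_l^{1/2}\psi_i\|\lesssim N^{(s+\delta)/2-\kappa s_l}. \tag{D7}$$

Suppose that $\|W_l^{1/2}\psi_i\|\le N^{s-\kappa s_l}$ for all $0\le l<m$. Then $\psi_i$ satisfies (5) with center $(0,0)$, by the following three cases.

- For $\lambda<N^{s_1}$, the right side of (5) exceeds 2.
- For $N^{s_{l+1}}\le\lambda<N^{s_{l+2}}$, the left side is at most $2\|W_l^{1/2}\psi_i\|\le2N^{s+2\kappa\delta}\lambda^{-\kappa}\le N^{\epsilon}\lambda^{-\kappa}$.
- For $\lambda\ge N$, the left side vanishes.

Call an eigenstate *bad* if (5) fails for every center. Give $\psi_i$ the weight $|\langle\psi_i|v\rangle|^2$, which is at most $|\langle\psi_i|v\rangle|$. By (D7) and Markov's inequality, the bad states with $|E_i|\le e_0/2$ have mean weight $\lesssim N^{(\delta-s)/2}\to0$ on $\mathcal G_m\cap\mathcal S$.

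On $\Omega$ we have $\|Hv\|\le C\Lambda e_*=o(e_0)$. The states with $|E_i|>e_0/2$ therefore have weight $o(1)$.

There are $(J+1)^m$ choices of $(j_l)$. By Lemma 1, the event $\mathcal G_m\cap\mathcal S$ holds for at least one of them, except with probability $mp_J+o(1)$. Letting $N\to\infty$ and then $J\to\infty$, we get

$$\mathbb E\sum_{i\ \rm bad}|\langle\psi_i|v\rangle|^2\to0. \tag{D8}$$

Finally, the $N^2$ phase-space translates of $v$ satisfy $\sum_{x,k}|v_{x,k}\rangle\langle v_{x,k}|=N$. The joint law of the eigenstates and the notion of a bad state are both invariant under these translations. So the left side of (D8) equals the mean fraction of bad states. This proves Theorem 1. ∎

For the statement about wave packets, note that $\sup_t\|W_l^{1/2}e^{-iHt}v\|$ is at most the sum in (D7) plus $o(1)$. Take $s$ so small that some $l$ satisfies $s/\kappa<s_l<\epsilon$. The right side of (D7) then tends to zero.

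## Appendix E: Lower bounds and exact fractal dimensions

We combine local nondeterminism of Gaussian processes [20] with Zygmund's $L^4$ argument [21]. Define the momentum slices $A_j=\{k:\ je_*\le g(k)<(j+1)e_*\}$.

**Lemma 4.** *With probability $1-O(N^{-2})$, for all integers $j$ and lattice points $d$,*

$$\#A_j\lesssim N\ell_k^{\alpha},\qquad Z_{j,d}:=\#\{k\in A_j:\ d-k\in A_j\}\lesssim N\ell_k^{\mu}.$$

*Proof.* Condition on the values of $g$ at any set of points at distance at least $\rho\ge\ell_k$ from $k$. Decompose $g$ along $\chi_{\rho/2}(\cdot-k)$. By (A3), the conditional density of $g(k)$ is at most $C\rho^{-\alpha}$. For every $\rho$, the conditional probability that $k\in A_j$ is therefore at most $C\min\{1,(\ell_k/\rho)^\alpha\}$.

Expand $Z_{j,d}^n$ as a sum over $k_1,\dots,k_n$. Let $\rho_i$ be the distance from $k_i$ to the set

$$\{k_{i'},\,d-k_{i'}\}_{i'<i}\cup\{d/2,\,d/2+1/2\}.$$

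The points $k_i$ and $d-k_i$ are at distance at least $\rho_i$ from each other and from all earlier points. Revealing $g$ point by point gives

$$\mathbb E\,Z_{j,d}^n\le\sum_{k_1,\dots,k_n}\prod_{i=1}^nC\min\{1,(\ell_k/\rho_i)^{2\alpha}\}\le(Cn\Lambda N\ell_k^\mu)^n.$$

Here we summed over $k_n,k_{n-1},\dots$ in turn. With one point per factor, the same argument gives $\mathbb E(\#A_j)^n\le(CnN\ell_k^\alpha)^n$.

Take $n=\lceil10\ln N\rceil$. Apply Markov's inequality and a union bound over $d$ and $|j|\le N^2$. All other slices are empty with probability $1-O(N^{-10})$. ∎

If $u$ has momentum support in $A_j$, Cauchy–Schwarz applied to $\hat u$ and to the convolution $\hat u*\hat u$ gives

$$\|u\|_\infty^2\le\frac{\#A_j}{N}\|u\|^2\lesssim\ell_k^\alpha\|u\|^2,\qquad \|u\|_4^4\le\frac{\max_dZ_{j,d}}{N}\|u\|^4\lesssim\ell_k^\mu\|u\|^4. \tag{E1}$$

*Proof of Theorem 2.* Work on $\Omega$ and the event of Lemma 4. Let $H\psi=E\psi$, and put $\chi=\chi_{\ell_x}$. For each lattice point $y$, let $\psi_y=\chi(X-y)\psi$. Then

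$$\xi_y:=(g(K)+f(y)-E)\psi_y=[g(K),\chi(X-y)]\psi-(f(X)-f(y))\psi_y.$$

Put $b_y=\|\psi_y\|+\|\xi_y\|/e_*$. By (A2) and (A4), $b_y\lesssim1$. Parseval's identity in $y$ gives

$$\sum_y\|[g(K),\chi(X-y)]\psi\|^2\le N\sum_p|\hat\chi_p|^2\Lambda^2|p/N|^{2\alpha}\lesssim N^De_*^2.$$

Also $\sum_y\|\psi_y\|^2\le CN^D$. Hence $\sum_yb_y^2\lesssim N^D$, and so $\sum_yb_y^4\lesssim N^D$.

With $j_y=(E-f(y))/e_*$, the definition of $\xi_y$ implies

$$\sum_j(1+|j-j_y|)^2\,\|\mathbf 1_{A_j}(K)\psi_y\|^2\le Cb_y^2.$$

By Cauchy–Schwarz, $\sum_j\|\mathbf 1_{A_j}(K)\psi_y\|\le Cb_y$. The triangle inequality and (E1) now give

$$\|\psi_y\|_\infty^2\lesssim\ell_k^\alpha b_y^2,\qquad\|\psi_y\|_4^4\lesssim\ell_k^\mu b_y^4.$$

The first bound is the second claim in (6), because $\psi_y=\psi$ at $y$. Summing the second bound over $y$ gives $N^DI_2\le\sum_y\|\psi_y\|_4^4\lesssim\ell_k^\mu N^D$, which is the first claim. ∎

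*Proof of the Corollary.* Let $\psi$ obey (5), and let $q_-\le q<1$. Split the ring into shells labeled by dyadic $\lambda\le N$. Shell $\lambda$ has at most $CN^D\lambda^{1-D}$ sites and carries weight at most $CN^{2\epsilon}\lambda^{-2\kappa}$. By Hölder's inequality,

$$I_q\le CN^{D(1-q)+2\epsilon}\sum_\lambda\lambda^{(1-D)(1-q)-2\kappa q}\lesssim N^{D(1-q)+2\epsilon}.$$

Since $\epsilon$ is arbitrary, $D_{q_-}\le D+o(1)$ in probability. Theorem 2 with $\mu=1$ gives $D_2\ge D-o(1)$. As $D_q$ is nonincreasing in $q$, Eq. (7) follows.

Now let $2\kappa\ge D$, and let $\hat\psi$ be the unitary Fourier transform of $\psi$. Splitting momentum space into shells gives

$$\|\psi\|_\infty\le N^{-1/2}\|\hat\psi\|_1\le CN^{-D/2+\epsilon}\sum_\lambda\lambda^{D/2-\kappa}\lesssim N^{-D/2+\epsilon}.$$

Thus $D_\infty\ge D-o(1)$. ∎

## Appendix F: Loss of confinement for a differentiable dispersion

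We prove the Proposition. Use the same coefficients $j_R$ for all $N$. For $a>3/2$, the derivative $g'$ is a partial sum of a Gaussian Fourier series with coefficients of size $|R|^{1-a}$. Almost surely it converges uniformly to a continuous function $u$ [22]. Each $u(k)$ is a nondegenerate Gaussian, so by Fubini the zero set of $u$ almost surely has measure zero. Fix such a realization, and assume (A2) for $f$.

Given $\gamma>0$, choose a real trigonometric polynomial $\theta$ with $\|\theta-u\|_\infty\le\gamma$. Let $\psi$ be an eigenstate with weight at least $1-\delta_N$ in an interval of $N^{\beta-\epsilon}$ sites around $x_0$. Put $p=\lceil N^{1-\beta+\epsilon/2}\rceil$ and $U=e^{2\pi ip(X-x_0)}$. Then $\|U^\dagger\psi-\psi\|=o(1)$.

The expectation of a commutator with $H$ vanishes in an eigenstate, so

$$0=\langle\psi|[H,U\theta(K)]|\psi\rangle=\big\langle U^\dagger\psi\,\big|\,\big(g(K+\tfrac pN)-g(K)\big)\theta(K)+[f(X),\theta(K)]\,\big|\,\psi\big\rangle .$$

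Divide by $p/N$, which tends to zero. The difference quotient of $g$ converges uniformly to $u$. The commutator has norm at most $C_\theta\Lambda N^{-\beta}=o(p/N)$. Hence

$$\langle\psi|u(K)^2|\psi\rangle\le\gamma\|u\|_\infty+o(1),$$

uniformly over all such states.

Since $\gamma$ is arbitrary, for any $c>0$ and large $N$ each such state has at least half of its weight on $\{k:|u(k)|\le c\}$. By orthonormality, there are at most $2\,\#\{k:|u(k)|\le c\}$ of these states. Divide by $N$, let $N\to\infty$, and then let $c\to0$. ∎
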